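\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\vspace*{1.5cm}
\begin{center}
{\Large \bf Volcanoes, Horizon Tips and Braneworld Luminosities}

\vspace{2cm} ABSTRACT
\end{center}
We show that a large black hole on the RS2 brane radiates into the Kaluza-Klein continuum, and so into the dual CFT, at a rate of order $T_{BH}^2$. No power of $T_{BH}L$ suppresses it, where $L$ is the $AdS_5$ radius. This exceeds the estimate based on the volcano potential by $(T_{BH}L)^{-2}$. Assuming the regularity found in the numerical black hole solutions, we prove that the luminosity in a bulk scalar of dimension $\Delta\ge4$ lies between $C^{-1}e^{-\alpha_1\Delta}T_{BH}^2$ and $Ce^{-\alpha_2\Delta}T_{BH}^2$. The constants are independent of $\Delta$, of the size of the black hole and of the number of CFT species. Hence every dilaton harmonic on $S^5$ is emitted, while their sum counts as a finite number of species. The same scaling holds for the odd-parity dipole gravitons, so the lower bound applies even if gravity is the only bulk field. We also derive the low frequency greybody factors. The volcano estimate reappears as one of two terms, and it dominates only for $\omega r_0\lesssim(L/r_0)^{1/2}$, where $r_0$ is the horizon radius.

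\vfill\setcounter{page}{0}
\newpage

\section{Introduction}

Hawking's calculation \cite{hawking} fixes the temperature of a black hole by geometry alone, but the luminosity depends on what there is to radiate. For free fields one finds the greybody factor of each species and adds up the results. There is no such rule for a strongly coupled theory with many degrees of freedom, and the RS2 braneworld \cite{RS2} has been the main place to look for one. It is dual to $4D$ gravity coupled to a CFT with $N\sim M_{Pl}^2L^2$ species \cite{gubser}. Radiation of the CFT is dual to radiation of the Kaluza-Klein (KK) continuum into the $AdS_5$ bulk.

Tanaka \cite{tanaka} and Emparan, Fabbri and Kaloper \cite{efk} proposed that a black hole of radius $r_0\gg L$ radiates like $N$ free fields, in which case it could not be static even classically. Fitzpatrick, Randall and Wiseman \cite{frw} objected that only a few singlets can be emitted at strong coupling. Large static solutions were later constructed numerically \cite{flw,fw,acpy}. What remains for them is the quantum emission of bulk fields, which is agreed to be of order $N^0$ at fixed $T_{BH}L$ \cite{frw,hmr,elstw}.

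That only says that the emission is a one-loop effect. It allows a luminosity $(T_{BH}L)^pT_{BH}^2$ with any $p$, and since $T_{BH}L$ is tiny the value of $p$ matters greatly. Emparan, Horowitz and Myers \cite{ehm} multiplied the $5D$ horizon area by $T_{BH}^5$, which gives $p=1$. Kaloper \cite{kaloper} took into account that the volcano potential keeps light KK modes away from the brane, and found $p=2$, or equivalently a flux $(T_{BH}/M_{Pl})^2N$ times that of one $4D$ species. He also argued that modes which vary over $S^5$ are too heavy to be emitted. The heuristic count of singlets in \cite{frw} points instead to $p=0$. We know of no calculation on the actual background, where the metric is only available numerically and the wave equation cannot be separated.

Here we settle the exponent without separating variables. For a minimally coupled bulk scalar of mass $m^2L^2=\Delta(\Delta-4)$, with $\Delta\ge4$, we will prove
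\be
C^{-1}e^{-\alpha_1\Delta}\,T_{BH}^2\;\le\;{\cal L}^{KK}_\Delta\;\le\;{\cal L}_\Delta\;\le\;C\,e^{-\alpha_2\Delta}\,T_{BH}^2\,.
\label{main}
\ee
Here ${\cal L}_\Delta$ is the full luminosity in this field. ${\cal L}^{KK}_\Delta$ is the part which crosses the Poincar\'e horizon, and so excludes any $4D$ zero mode. The positive constants $C,\alpha_1,\alpha_2$ depend on neither $\Delta$ nor $L/r_0$. The odd-parity dipole gravitons obey (\ref{main}) as well, with $\Delta=4$. Thus $p=0$. Our input on the background is the set of regularity properties listed in Section 2.

The physical reason is the shape of the horizon. Almost all of its area lies within a distance $L$ of the brane, where the volcano is effective. But it extends a distance $L\ln(r_0/L)$ into the bulk and ends there in a tip of size $L$ \cite{frw,fw}. The tip lies beyond the barrier. Locally it is a body of size $L$ and temperature $\sim1/L$, radiating a power $\sim1/L^2$. Two redshift factors $L/r_0$ turn this into $1/r_0^2$ on the brane.

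Our lower bound will come from causality, unitarity and a maximum principle, and our upper bound from counting states in a shell around the black hole. Rigorous greybody bounds are known for separable backgrounds \cite{bv}, but they use the radial ordinary differential equation, which we do not have. After proving (\ref{main}) we will compute the low frequency spectrum, which shows which part of the flux was captured in \cite{kaloper}.

\section{A Review of Radiance in the RS2 Bulk}

We begin with the geometry. Define $r_0=1/(4\pi T_{BH})$ and $\epsilon=L/r_0\le1$. We measure all coordinates in units of $r_0$, so that $T_{BH}=1/4\pi$, and work on one side of the $Z_2$ symmetric brane. The black hole is static and $SO(3)$ symmetric, with metric
\be
ds^2=L^2V^2\,(-dt^2+\gamma)\,.
\ee
The four dimensional metric $\gamma$ is the optical metric, in which distance equals light travel time. Figueras and Wiseman \cite{fw} constructed the solutions as bounded deformations of
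\be
V_0=\frac{\sqrt{1-1/\rho}}{\epsilon+\rho\cos\theta}\,,\qquad
\gamma_0=\frac{d\rho^2}{(1-1/\rho)^2}+\frac{\rho^2(d\theta^2+\sin^2\theta\,d\Omega_2)}{1-1/\rho}\,.
\label{ref}
\ee
Their coordinates $(r,x)$ and parameter $\tilde\beta$ are related to ours by $\rho=1/(1-r^2)$, $\cos\theta=1-x^2$ and $\epsilon=1/\tilde\beta$. The black hole horizon is at $\rho=1$, the Poincar\'e horizon at $\rho=\infty$, the axis at $\theta=0$ and the brane at $\theta=\pi/2$. At large $\rho$ this is $AdS_5$, with Poincar\'e coordinates
\[
r=\rho\sin\theta\,,\qquad z=\epsilon+\rho\cos\theta\,.
\]

From now on $C$ is a positive constant, independent of $\epsilon$ and $\Delta$, which may change from line to line. Two quantities are called comparable if their ratio lies between $C^{-1}$ and $C$. Let
\[
k=\frac{\rho-1}{\rho^3}\,,\qquad q(\sigma)=(1+\sigma^2)^{-3/4}\,.
\]
We assume three properties of the smooth family of solutions.
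\begin{enumerate}
\item[(i)] $V$ is comparable to $V_0$, and $\gamma$ to $\gamma_0$.
\item[(ii)] There is a tortoise coordinate $\sigma(\rho)$, with $\sigma(2)=0$ and $d\sigma/d\rho$ comparable to $(1-1/\rho)^{-1}$, such that $a\equiv|\nabla\sigma|_\gamma^2$ obeys $|a-1|\le Cq$ everywhere.
\item[(iii)] There is a strip $-\infty<\sigma<\infty$, $0\le y\le\pi$, lying away from the brane and the axis, in which
\be
\gamma=\frac{d\sigma^2}{a}+\frac{B\,dy^2+S\,d\Omega_2}{k}\,,\qquad V^2=kZ\,.
\label{strip}
\ee
The functions $a,B,S,Z$ are comparable to $1$. Their $y$ derivatives are bounded by $C$ and their $\sigma$ derivatives by $Cq$.
\end{enumerate}
By (ii), $k\le Cq$.

These properties express that both horizons are regular and that nothing degenerates as $\epsilon\to0$. In \cite{flw,fw} the deformation is described by smooth functions of $1/\rho$ and $\theta$, and the $\sigma$ derivative of such a function is $O(k)$. Regularity of the two horizons makes $a-1=O(k)$ for a suitable $\sigma(\rho)$; for the Poincar\'e horizon see Section 4.2 of \cite{flw}. The lines of constant $y$ are the curves normal to the surfaces of constant $\rho$. Uniformity in $\epsilon$ is the convergence, observed in \cite{fw}, to the black droplet of \cite{flw}. Using $q$ in place of $k$ leaves room for logarithms. The existence of these solutions is a numerical result, and we do not prove it.

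Each field that we study obeys $\partial_t^2\phi+A\phi=0$, where $A\ge0$ is the self-adjoint operator on $L^2(d\mu)$ defined by the energy
\be
Q(\phi)=\int d\mu\,\bigl(|\nabla\phi|_\gamma^2+U|\phi|^2\bigr)\,,\qquad d\mu=w\,d{\rm vol}_\gamma\,.
\label{Q}
\ee
For a scalar,
\[
w=V^3\,,\qquad U=\Delta(\Delta-4)V^2\,,
\]
and we allow either Neumann or Dirichlet conditions on the brane. The harmonics of the $10D$ dilaton and axion on $S^5$ are such fields \cite{krvn}. They have $\Delta=4+l$ and multiplicity $(l+1)(l+2)^2(l+3)/12$.

One sector of the bulk graviton also has this form. Write the metric as $g_{ij}dx^idx^j+L^2R^2d\Omega_2$, with $g_{ij}$ three dimensional. Perturb it by replacing $d\varphi\to d\varphi+v_idx^i$, where $\varphi$ is the azimuth on the sphere. These are the odd-parity dipoles \cite{gs,kis}, which come in three orientations. With $F=dv$, the linearized Einstein equations reduce to $\nabla^i(R^4F_{ij})=0$. The junction condition on the brane, with normal $n^i$, reduces to $n^iF_{ij}=0$.

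The field equation is solved by $R^4F=*d\phi$. The Bianchi identity then becomes $\nabla^i(R^{-4}\nabla_i\phi)=0$. The junction condition makes $\phi$ constant along the brane, and regularity makes it constant along the axis, so at nonzero frequency it vanishes on both. The energy current of $v$ is that of $\phi$. We thus obtain (\ref{Q}) for spherically symmetric $\phi$, with
\[
w=V^3R^{-6}\,,\qquad U=0\,,
\]
and Dirichlet conditions. The $4D$ graviton has no radiating dipole, so this sector is purely KK. In the estimates below one should read $\Delta=4$ for it.

In the state of an evaporating black hole \cite{hawking,unruh}, the modes which emerge from the past horizon are thermally populated and nothing comes in from infinity. The luminosity of a real field is
\be
{\cal L}=\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\Gamma_\omega}{e^{4\pi\omega}-1}\,.
\label{lum}
\ee
Here $\Gamma_\omega$ is the probability of escaping to infinity, summed over an orthonormal basis of modes leaving the horizon. Counting only escape through the Poincar\'e horizon gives ${\cal L}^{KK}$. As usual, we take the existence of the scattering states to be part of this formula. In our units, (\ref{main}) says that (\ref{lum}) is bounded above and below uniformly in $\epsilon$.

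\section{What Must Get Out}

At real frequency, interference makes it hard to bound a transmission amplitude from below. At imaginary frequency there is no interference. We will show that one imaginary frequency controls the luminosity, and then estimate the amplitude there. The use of analyticity and unitarity to limit how small an amplitude can be goes back to Cerulus and Martin \cite{cm}.

It is enough to consider spherically symmetric waves. In the strip (\ref{strip}), after integrating over the sphere, $d\mu=W\,d\sigma\,dy$. For scalars $W=4\pi Z^{3/2}a^{-1/2}B^{1/2}S$, and for gravitons there is a further factor $(ZS)^{-3}$. All powers of $k$ cancel. So $W$ is comparable to $1$ and, since $q$ is integrable, has limits $W_\pm(y)$ as $\sigma\to\pm\infty$. The operator is
\be
A=-a\,\partial_\sigma^2-b\,\partial_\sigma-c\,(\partial_y^2+h\,\partial_y)+U\,,
\ee
with $b=a\,\partial_\sigma\ln(aW)$, $c=k/B$ and $h=\partial_y\ln(W/B)$. By (ii) and (iii),
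\be
|a-1|\,,\ |b|\,,\ c\le Cq\,,\qquad |h|\le C\,,\qquad 0\le U\le C\Delta^2q\,.
\label{coef}
\ee

Let $Y=\sin^2y$ in the strip and $Y=0$ outside it, and let $n_\pm=\int dy\,W_\pm Y^2$. A source $J=Y\delta(\sigma-\sigma_0)$ very close to the horizon emits the wave $Ye^{i\omega|\sigma-\sigma_0|}/(-2i\omega)$, whose outgoing half is a mode leaving the horizon. The amplitude for this mode to arrive at the Poincar\'e horizon with profile $Y$ is given by the usual reduction formula \cite{fl},
\be
{\cal T}(\omega)=\lim_{\substack{\sigma_0\to-\infty\\ \sigma_1\to+\infty}}
\frac{-2i\omega\,e^{-i\omega(\sigma_1-\sigma_0)}}{\sqrt{n_+n_-}}
\int dy\,WY\,\bigl[(A-\omega^2)^{-1}J\bigr](\sigma_1,y)\,.
\label{amp}
\ee
The resolvent is the retarded one on the whole spacetime, not just in the strip. For real $\omega$, flux conservation gives $|{\cal T}|\le1$. Since ${\cal T}$ describes one KK channel, the greybody factor in ${\cal L}^{KK}$ is at least $|{\cal T}|^2$.

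Now we use causality. By (ii), any signal from $\sigma_0$ to $\sigma_1$, whatever its route, takes a time of at least
\[
\int_{\sigma_0}^{\sigma_1}\frac{d\sigma}{\sqrt{1+Cq}}\;\ge\;\sigma_1-\sigma_0-\tau\,,\qquad
\tau=\frac C2\int_{-\infty}^\infty q\,d\sigma\,.
\]
Thus $\tilde{\cal T}(\omega)=e^{i\omega\tau}{\cal T}(\omega)$ is the Fourier transform of a response which vanishes at negative times, and its modulus is at most $1$ on the real axis. It is therefore analytic and bounded by $1$ in the upper half plane \cite{toll}, where it is still given by (\ref{amp}) times $e^{i\omega\tau}$. Any such function obeys the Poisson-Jensen inequality \cite{garnett}: for $s>0$,
\be
\ln|\tilde{\cal T}(is)|\le\int_{-\infty}^\infty\frac{d\omega}{\pi}\,\frac{s\,\ln|{\cal T}(\omega)|}{\omega^2+s^2}\,.
\ee
The integrand is never positive, so we may restrict the integral to $|\omega|<s$. On this interval $d\nu=2s\,d\omega/[\pi(\omega^2+s^2)]$ is a probability measure, and $\int d\nu\,\ln|{\cal T}|^2\ge4\ln|\tilde{\cal T}(is)|$. Concavity of the logarithm gives $\int d\nu\,|{\cal T}|^2\ge|\tilde{\cal T}(is)|^4$. Since $d\nu/d\omega\le2/(\pi s)$ and $|{\cal T}|$ is even,
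\[
\int_0^sd\omega\,|{\cal T}|^2\ge\frac{\pi s}{4}\,|\tilde{\cal T}(is)|^4\,.
\]
The thermal weight in (\ref{lum}) decreases with $\omega$, and so for every $s>0$
\be
{\cal L}^{KK}\;\ge\;\frac{s^2}{8\,(e^{4\pi s}-1)}\;\bigl|e^{-s\tau}\,{\cal T}(is)\bigr|^4\,.
\label{low}
\ee

It remains to bound ${\cal T}(is)$. Choose $s=\Delta$, and consider
\be
\Phi=Y(y)\exp\Bigl(-\Bigl|\int_{\sigma_0}^\sigma\lambda\,d\sigma'\Bigr|\Bigr)\,,\qquad\lambda=s\,(1+Kq)\,,
\ee
with a constant $K$ to be fixed. Both $Y$ and $Y'$ vanish at the edges of the strip, so no delta functions arise there. Inside it,
\[
\frac{Y''+hY'}{Y}=2\cot^2y+2h\cot y-2\;\ge\;-2-\frac{h^2}{2}\,.
\]
Using this, (\ref{coef}), $|q'|\le q$ and $s\ge1$, we find for $\sigma\ne\sigma_0$
\begin{align}
-\frac{(A+s^2)\Phi}{\Phi}&\ge a\lambda^2-s^2-a|\lambda'|-|b|\lambda-Cs^2q\nonumber\\
&\ge s^2q\,\bigl[\,aK-3C+Kq\,(aK-C)\,\bigr]\,.
\end{align}
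This is nonnegative once $K\ge3C/\inf a$, a choice independent of $\epsilon$ and $\Delta$. The kink at $\sigma_0$ contributes $2a\lambda J$ to $(A+s^2)\Phi$. Hence
\[
(A+s^2)\Phi\le\Lambda J\,,\qquad\Lambda=2\lambda(\sigma_0)\max_ya(\sigma_0,y)\,,
\]
and $\Lambda\to2s$ as $\sigma_0\to-\infty$.

Set $\Psi=\Phi-\Lambda(A+s^2)^{-1}J$. It has finite energy and obeys $(A+s^2)\Psi\le0$. Multiplying by its positive part $\Psi_+$ and integrating gives $Q(\Psi_+)+s^2\|\Psi_+\|^2\le0$, with either boundary condition. So $\Psi_+=0$, which means that $(A+s^2)^{-1}J\ge\Phi/\Lambda$. Inserting this in (\ref{amp}),
\be
{\cal T}(is)\ge\sqrt{\frac{n_+}{n_-}}\;\exp\Bigl(-sK\int_{-\infty}^\infty q\,d\sigma\Bigr)\,.
\ee
Together with (\ref{low}), this is the lower bound in (\ref{main}), with
\[
\alpha_1=4\pi+4\tau+4K\int_{-\infty}^\infty q\,d\sigma\,.
\]

The volcano never entered, because the strip joins the two horizons without approaching the brane. Further, decoupled sectors contribute nonnegative amounts to the flux. The dipole gravitons alone therefore imply that the {\it total} KK luminosity is at least $C^{-1}T_{BH}^2$, whether or not there are other bulk fields.

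\section{Many Fields, Few Radiators}

We have just seen that a $5D$ mass does not close any channel. One might now worry that the infinitely many fields, or the ever larger horizon area, make the flux blow up. To exclude this we bound the current through a shell around the black hole. Only property (i) will be needed.

Define the shells $\Sigma'=\{3\le\rho\le6\}$ and $\Sigma=\{2<\rho<7\}$. For $\rho\ge2$, the metric $\gamma$ is comparable to the flat one, $V$ to $1/z$, and $R$ to $r/z$. The norm and the energy there are comparable to those of $AdS_5$, for which
\begin{align}
\mbox{scalars:}\quad&d\mu=z^{-3}\,d^3x\,dz\,,\qquad U=\Delta(\Delta-4)/z^2\,,\nonumber\\
\mbox{gravitons:}\quad&d\mu=z^3r^{-4}\,dr\,dz\,,\qquad U=0\,,
\label{model}
\end{align}
with $r=|\vec x|$ and $z\ge\epsilon$.

Let $\psi_{\omega j}$ be the modes leaving the horizon, normalized to $\delta_{jj'}\delta(\omega-\omega')$ in $L^2(d\mu)$. Each leaves with current $\omega/2\pi$. If $\xi(\rho)$ rises from $0$ at $\rho=4$ to $1$ at $\rho=5$, current conservation gives
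\be
\frac{\omega\,\Gamma_\omega}{2\pi}=\sum_j{\rm Im}\int d\mu\;\psi^*_{\omega j}\,\nabla\xi\cdot\nabla\psi_{\omega j}\,.
\label{cur}
\ee
Take a cutoff $\eta(\rho)$ which is supported in $\Sigma'$ and equals $1$ for $4\le\rho\le5$. Multiplying $A\psi=\omega^2\psi$ by $\eta^2\psi^*$ and integrating yields $Q(\eta\psi)=\omega^2\|\eta\psi\|^2+\|\psi\nabla\eta\|^2$. Because $U\ge0$, each term of (\ref{cur}) is then at most $C(1+\omega)\|P\psi_{\omega j}\|^2$, where $P$ is restriction to $\Sigma'$.

Now $(1+\omega)/(e^{4\pi\omega}-1)\le Ce^{-\omega}/\omega$, and the $\psi_{\omega j}$ are an orthonormal family of generalized eigenfunctions of $A$. Therefore
\be
{\cal L}\le C\,{\rm Tr}\bigl[P\,A^{-1/2}f(\sqrt A)\,P\bigr]
\le C\,\|PA^{-1/2}\|\;\|f(\sqrt A)P\|_1
\label{trace}
\ee
for any function $f(\omega)\ge e^{-|\omega|}$. The last two factors are an operator norm and a trace norm. We bound them in turn.

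For the first we use Hardy's inequalities on a half line $x\ge x_0\ge0$. For $\phi$ of bounded support they read
\[
\int x^2|\phi'|^2\ge\frac14\int|\phi|^2\,,\qquad\int x^3|\phi'|^2\ge\int x|\phi|^2\,.
\]
They follow by expanding $\int x^2|\phi'+\phi/2x|^2\ge0$ and $\int x^3|\phi'+\phi/x|^2\ge0$, since the boundary terms at $x_0$ have the favorable sign. For scalars, apply the first along the outward lines of increasing $r$ which fill $\rho\ge3$. For gravitons, apply the second along the lines of increasing $z$. On $\Sigma'$ we have $r,z\le7$. So (\ref{model}) gives $\|P\phi\|^2\le CQ(\phi)$, that is, $\|PA^{-1/2}\|\le C$.

For the second we use the finite speed of propagation, following Cheeger, Gromov and Taylor \cite{cgt}. There is a $D\le1$, independent of $\epsilon$, such that no signal from $\Sigma'$ leaves $\Sigma$ within a time $D$. Let $A_\Sigma$ be the operator $A$ on $\Sigma$ with Dirichlet walls at $\rho=2$ and $\rho=7$, and let $\omega_n^2$ be its eigenvalues. For $|t|\le D$ we have $\cos(t\sqrt A)P=\cos(t\sqrt{A_\Sigma})P$. If $f$ is even and its Fourier transform is supported in $[-D,D]$, it follows that $f(\sqrt A)P=f(\sqrt{A_\Sigma})P$. Then (\ref{trace}) becomes
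\be
{\cal L}\le C\sum_nf(\omega_n)\,.
\label{sum}
\ee

Next we need the $\omega_n$. Extend functions on $\Sigma$ by zero to the box $|x_i|<7$, $\epsilon<z<8$. By the min-max principle, the $\omega_n^2$ are at least $C^{-1}$ times the eigenvalues of (\ref{model}) in this box. For scalars the mass term is at least $\Delta(\Delta-4)/64$, and after this replacement the problem separates.

The only delicate direction is $z$, where the weight becomes singular as $\epsilon\to0$. Neumann conditions at both ends can only lower the eigenvalues, so we impose them on
\[
-z^3(z^{-3}\phi')'=m^2\phi\,.
\]
There is one constant mode. For every other mode, $\chi=z^{-3/2}\phi'$ vanishes at both ends and obeys $-\chi''+3\chi/(4z^2)=m^2\chi$. The potential is positive, so the masses satisfy $m_j\ge\pi j/8$ for $j=0,1,2,\dots$, whatever $\epsilon$ is.

For gravitons, use the box $0<r<7$, $\epsilon<z<8$. Writing $\phi=r^2z^{-3/2}\chi$ gives a flat Dirichlet problem with the positive potential $6/r^2+3/(4z^2)$. In both cases the eigenvalues can thus be labeled by distinct nonzero vectors $n$, with at most four nonnegative integer entries, so that
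\be
\omega_n\ge c_0\sqrt{|n|^2+\Delta^2}\,,
\label{eig}
\ee
with $c_0>0$ independent of $\epsilon$ and $\Delta$.

Finally we choose $f$. For an integer $M\ge3$ let
\be
g(\omega)=\Bigl[\frac{\sin(D\omega/2M)}{D\omega/2M}\Bigr]^{2M},\qquad
f(\omega)=e\int d\omega'\,g(\omega')\,e^{-|\omega-\omega'|}\,.
\ee
The Fourier transforms of $g$ and $f$ are supported in $[-D,D]$. Since $g\ge1/2$ on $[-1,1]$, we have $f\ge e^{-|\omega|}$, as required. Also $g\le1$ and $g\le(2M/D|\omega|)^{2M}$. Splitting the integral at $|\omega'|=\omega/2$ gives, for $\omega>0$,
\[
f(\omega)\le2e\Bigl(\frac{4M}{D\omega}\Bigr)^{2M}+e^{1-\omega/2}\,.
\]
For any bounded range of $\Delta$ take $M=3$, and (\ref{sum}) converges by (\ref{eig}). For large $\Delta$ take $M=\lfloor Dc_0\Delta/4e\rfloor$. Then
\be
\sum_nf(\omega_n)\le Ce^{-2M}\sum_n\Bigl(1+\frac{|n|^2}{\Delta^2}\Bigr)^{-3}+Ce^{-c_0\Delta/4}
\le C\Delta^4e^{-2M}+Ce^{-c_0\Delta/4}\,.
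\ee
This is at most $Ce^{-\alpha_2\Delta}$ with $\alpha_2=Dc_0/4e$, which completes the proof of (\ref{main}).

So the suppression of a heavy bulk field is exponential in its dimension, but does not grow with the size of the black hole. The relevant threshold is the mass redshifted to the tip, $\sim\Delta/r_0$, and not $\Delta/L$. Any collection of such fields with $\sum e^{-\alpha_2\Delta}<\infty$ has a luminosity comparable to $T_{BH}^2$. The multiplicities on $S^5$ grow only as a power, so this includes the entire dilaton and axion towers.

\section{Under the Volcano}

We now turn to the spectrum at $\omega r_0\ll1$, where the flux can be traced to definite parts of the horizon. Unlike the preceding bounds, this section uses matched asymptotic expansions, in the manner of \cite{page,dgm}.

By time reversal, emission and absorption probabilities are equal. A delta-normalized scalar mode $\psi_{\omega j}$ sent in from infinity has incident current $\omega/2\pi$. Its current into the horizon ${\cal H}$ is $\omega\int_{\cal H}|\psi_{\omega j}|^2dA$, with $dA$ in units of $L^3$. Hence, exactly,
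\be
\Gamma_\omega=2\pi\sum_j\int_{\cal H}dA\,|\psi_{\omega j}|^2\,.
\label{abs}
\ee
For small $\omega$ the mode is a free $AdS$ wave at $\rho\gg1$ and a static solution at $\rho\ll1/\omega$. We match the two in the overlap.

First take $\epsilon\to0$. The free modes, normalized with respect to $d^3p\,dm$, are
\[
(2\pi)^{-3/2}e^{i\vec p\cdot\vec x}\sqrt m\,z^2J_{\Delta-2}(mz)\,,\qquad\omega^2=p^2+m^2\,.
\]
In the overlap they reduce to $(2\pi)^{-3/2}\sqrt m\,(m/2)^{\Delta-2}z^\Delta/\Gamma(\Delta-1)$. Near the black hole, $z^\Delta$ is replaced by the static solution $u_\Delta$ which is regular on ${\cal H}$, vanishes on the conformal boundary and approaches $z^\Delta$ at large $\rho$. Define
\[
I_\Delta=\int_{\cal H}dA\,u_\Delta^2\,.
\]
This is a positive pure number, fixed by the droplet of \cite{flw}. It is finite although the area is not, since near the boundary the integrand is of order $z^{2\Delta-3}dz$. The sum over modes in (\ref{abs}) is
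\[
\int d^3p\,dm\;\delta\bigl(\omega-\sqrt{p^2+m^2}\bigr)\,m^{2\Delta-3}
=\pi^{3/2}\,\frac{\Gamma(\Delta-1)}{\Gamma(\Delta+\frac12)}\,\omega^{2\Delta}\,.
\]
Restoring $r_0$, we obtain
\be
\Gamma_\omega\simeq\frac{I_\Delta\,(\omega r_0)^{2\Delta}}{4^{\Delta-1}\sqrt\pi\;\Gamma(\Delta-1)\,\Gamma(\Delta+\frac12)}\,.
\label{irs}
\ee

For the dipole gravitons the free modes are $\sqrt{pm}\;r^{5/2}J_{5/2}(pr)\,z^{-1}J_1(mz)$, normalized with respect to $dp\,dm$. In the overlap their square is $p^6m^3r^{10}/450\pi$. Let $u_g$ be the regular static solution which approaches $r^5$. The horizon integral in (\ref{abs}) is now $I_g=\int_{\cal H}d\ell\,R^{-4}u_g^2$, where $d\ell$ is proper length along a meridian in units of $L$. The integral over $p$ and $m$ gives $2\omega^{10}/63$. Adding the three orientations,
\be
\Gamma_\omega\simeq\frac{2I_g}{4725}\,(\omega r_0)^{10}\,.
\label{irg}
\ee
Neither result contains $L$.\footnote{The normalizations can be checked on the metric (\ref{ref}) at $\epsilon=0$, which is not an Einstein metric but is separable. There $\phi=\psi(\rho)\cos^4\theta$ reduces the massless scalar to the equation for an $l=3$ photon in Schwarzschild. One finds $u_4=(\rho^4-\frac43\rho^3+\frac25\rho^2)\cos^4\theta$ and $I_4=32\pi/23625$, so (\ref{irs}) gives $4\omega^8/1575^2$. Likewise $\phi=\psi(\rho)\sin^5\theta$ reduces the dipole graviton to an $l=4$ photon, and (\ref{irg}) gives $4\omega^{10}/52920^2$ per orientation. Both agree with the photon greybody factors of \cite{page}.} Weighting $4D$ greybody factors by a continuous mass distribution, as was done for unparticles in \cite{ds}, would not determine $I_\Delta$. It depends on where the bulk horizon ends.

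To find the volcano term we keep $\epsilon$ small but nonzero. Take a massless scalar with Neumann conditions, which has the same KK profiles as the spin-2 modes in \cite{kaloper}. For $m\epsilon\ll1$ and $mz\ll1$ they are
\be
\sqrt m\,z^2\Bigl[J_2(mz)+\frac{\pi m^2\epsilon^2}{4}\,Y_2(mz)\Bigr]
\simeq\sqrt m\,\Bigl[-\epsilon^2+\frac{m^2z^4}{8}\Bigr]\,.
\label{prof}
\ee
Near the black hole the constant remains a solution, while $z^4$ is replaced by $u_4$. The horizon area is $4\pi\int_\epsilon dz/z^3\simeq2\pi/\epsilon^2$. So the square of the bracket integrates over ${\cal H}$ to
\[
2\pi\epsilon^2+\frac{m^4I_4}{64}\,.
\]
The cross term is $O(\epsilon^2m^2)$, and is negligible next to the first term. Summing over modes as before,
\be
\Gamma^{KK}_\omega\simeq\frac23\,(\omega L)^2(\omega r_0)^2+\frac{I_4}{840\pi}\,(\omega r_0)^8\,.
\label{two}
\ee

The first term comes from the horizon near the brane. It is $(\omega L)^2/6$ times the greybody factor $4(\omega r_0)^2$ of a $4D$ scalar. This is the suppression found in \cite{kaloper}, now with its coefficient. The second term comes from the region $z\sim r_0$. That region holds a fraction $\epsilon^2$ of the area, but at $m\sim1/r_0$ the squared wavefunction (\ref{prof}) is larger there by $\epsilon^{-4}$. This is what is lost by evaluating the wavefunctions only within a distance $L$ of the brane.

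The two terms are equal at
\be
\omega r_0=\Bigl(\frac{560\pi}{I_4}\Bigr)^{1/4}\Bigl(\frac{L}{r_0}\Bigr)^{1/2}\,.
\ee
For a large black hole this lies far below the thermal frequencies, so the volcano governs only the extreme infrared tail of the spectrum. Most of the energy comes out at frequencies of order $1/r_0$, where (\ref{two}) is no longer controlled and (\ref{main}) takes over.

\section{Summary}

A large RS2 black hole radiates into the CFT at a rate which scales as that of ordinary $4D$ Hawking emission. In each sector we have treated, the flux is bounded above and below by constant multiples of $T_{BH}^2$, uniformly as $r_0/L\to\infty$. This excludes the extra powers of $T_{BH}L$ in \cite{ehm,kaloper}, and it turns the expectation of \cite{frw} into a two-sided bound. The volcano does suppress emission from nearly all of the horizon, as Kaloper argued. The flux is set by the small remainder at the tip.

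The bounds also show how the species are to be counted. A scalar operator of dimension $\Delta$ contributes with a weight that is exponentially small in $\Delta$ and never vanishes as the black hole grows. The number $N$ of underlying degrees of freedom does not appear. At low frequency the operator has the greybody factor (\ref{irs}), fixed by one static integral over the horizon.

Our results rest on properties (i)--(iii) of a background which is known only numerically. We have not evaluated the coefficient of $T_{BH}^2$, which may be numerically small, nor $I_\Delta$ and $I_g$. The lower bound applies to the total KK luminosity. The upper bound covers minimally coupled scalars and the odd-parity dipole gravitons, but not the other graviton multipoles, form fields or fermions. For the even-parity gravitons, extending it would require a substitute for the positive energy (\ref{Q}), which is tied to the linear stability of the black hole.

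\begin{thebibliography}{99}
\bibitem{hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 43} (1975) 199.
\bibitem{RS2} L.~Randall and R.~Sundrum, hep-th/9906064.
\bibitem{gubser} S.~S.~Gubser, hep-th/9912001.
\bibitem{tanaka} T.~Tanaka, gr-qc/0203082.
\bibitem{efk} R.~Emparan, A.~Fabbri and N.~Kaloper, hep-th/0206155.
\bibitem{frw} A.~L.~Fitzpatrick, L.~Randall and T.~Wiseman, hep-th/0608208.
\bibitem{flw} P.~Figueras, J.~Lucietti and T.~Wiseman, arXiv:1104.4489.
\bibitem{fw} P.~Figueras and T.~Wiseman, arXiv:1105.2558.
\bibitem{acpy} S.~Abdolrahimi, C.~Catto\"en, D.~N.~Page and S.~Yaghoobpour-Tari, arXiv:1206.0708.
\bibitem{hmr} V.~E.~Hubeny, D.~Marolf and M.~Rangamani, arXiv:0908.2270.
\bibitem{elstw} R.~Emparan, R.~Luna, R.~Suzuki, M.~Toma\v sevi\'c and B.~Way, arXiv:2301.02587.
\bibitem{ehm} R.~Emparan, G.~T.~Horowitz and R.~C.~Myers, hep-th/9911043.
\bibitem{kaloper} N.~Kaloper, {\it Cutoffs, Stretched Horizons and Black Hole Radiators}, arXiv:1203.3455.
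\bibitem{bv} P.~Boonserm and M.~Visser, arXiv:0806.2209.
\bibitem{krvn} H.~J.~Kim, L.~J.~Romans and P.~van Nieuwenhuizen, Phys. Rev. D {\bf 32} (1985) 389.
\bibitem{gs} U.~H.~Gerlach and U.~K.~Sengupta, Phys. Rev. D {\bf 19} (1979) 2268.
\bibitem{kis} H.~Kodama, A.~Ishibashi and O.~Seto, hep-th/0004160.
\bibitem{unruh} W.~G.~Unruh, Phys. Rev. D {\bf 14} (1976) 870.
\bibitem{cm} F.~Cerulus and A.~Martin, Phys. Lett. {\bf 8} (1964) 80.
\bibitem{fl} D.~S.~Fisher and P.~A.~Lee, Phys. Rev. B {\bf 23} (1981) 6851.
\bibitem{toll} J.~S.~Toll, Phys. Rev. {\bf 104} (1956) 1760.
\bibitem{garnett} J.~B.~Garnett, {\it Bounded Analytic Functions}, Academic Press (1981), Chapter II.
\bibitem{cgt} J.~Cheeger, M.~Gromov and M.~Taylor, J. Diff. Geom. {\bf 17} (1982) 15.
\bibitem{page} D.~N.~Page, Phys. Rev. D {\bf 13} (1976) 198.
\bibitem{dgm} S.~R.~Das, G.~W.~Gibbons and S.~D.~Mathur, hep-th/9609052.
\bibitem{ds} D.-C.~Dai and D.~Stojkovic, arXiv:0812.3396.
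\end{thebibliography}

\end{document}
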